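# The logarithmic term of the Poisson kernel and determination of spheres by the symbol of the Dirichlet-to-Neumann map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poisson kernel of a smooth domain in $\mathbb R^n$ has in general a logarithmic term in its boundary singularity. We prove that, for every $n\ge3$, this term vanishes on a connected open piece of the boundary only if that piece lies in a sphere or a hyperplane. This settles the analogue of Ramadanov's conjecture for the Poisson kernel. The proof studies the full symbol of the Dirichlet-to-Neumann map modulo primes. In odd dimensions it also uses a finite matrix model in which the symbol equation can be solved exactly.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary, and put $d=n-1$. The harmonic function with boundary value $f$ is $u(x)=\int_{\partial\Omega}K(x,\zeta)f(\zeta)\,dS(\zeta)$, where $K$ is the Poisson kernel. The Dirichlet-to-Neumann map is $\Lambda f=\partial_\nu u|_{\partial\Omega}$. Engliš [5, Theorem 1] proved that near the boundary
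$$K(x,\zeta)=\frac{\Gamma(n/2)}{\pi^{n/2}}\operatorname{dist}(x,\partial\Omega)\left[\frac{F\big(\zeta,|x-\zeta|,\frac{x-\zeta}{|x-\zeta|}\big)}{|x-\zeta|^n}+G(x,\zeta)\log|x-\zeta|\right],\tag{1.1}$$
where $F$ and $G$ are smooth. We say that the *logarithmic term vanishes* on an open set $S\subset\partial\Omega$ if $G$ vanishes to infinite order at $(\zeta,\zeta)$ for all $\zeta\in S$.

There is no logarithmic term for balls and half-spaces. Engliš observed that there is none when $n=2$, and he gave domains in $\mathbb R^3$ for which it is present. This leaves the following problem.

**Problem.** For $n\ge3$, does the vanishing of the logarithmic term force the boundary to be spherical?

Formula (1.1) is the counterpart of Fefferman's expansion [7] of the Bergman kernel, and the Problem is the counterpart of Ramadanov's conjecture [13]. In the complex setting, vanishing of the logarithm implies that the boundary is spherical in $\mathbb C^2$ [8]. In higher dimensions, Engliš and Zhang [6] found non-spherical examples on manifolds. Balls are also characterized by the Steklov spectrum [14], which is global information about $\Lambda$. The Problem concerns only the local singularity of $\Lambda$.

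We answer it in every dimension.

**Theorem 1.1.** *Let $n\ge3$, and let $S\subset\partial\Omega$ be open and connected. The following are equivalent:*

(a) *the logarithmic term of the Poisson kernel vanishes on $S$;*

(b) *the logarithmic term of the Schwartz kernel of $\Lambda$ vanishes to infinite order on the diagonal of $S$;*

(c) *$S$ is contained in a sphere or a hyperplane.*

**Corollary 1.2.** *For $n\ge3$, balls are the only bounded smooth domains with connected boundary whose Poisson kernel has no logarithmic term.*

Condition (b) is an infinite system of nonlinear differential equations for $S$, the first of which has order $n+1$. For general $n$ we do not compute these equations. The proof has three main parts.

i) The leading part of each term of the symbol of $\Lambda$ is a power of the second fundamental form. We isolate it by the primes in the denominators of spherical moments. This leaves only odd $n$, and two principal curvatures of odd multiplicities (Section 3).

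ii) For a surface in characteristic $p$, the symbol equation becomes a quadratic equation for $p^2\times p^2$ matrices. Quadratic matrix equations and Sylvester equations were used by Liu [10] to compute the elastic Dirichlet-to-Neumann symbol, and we use the same two kinds of equations. The solution is rational, and (b) forces an impossible factorization of its denominator (Section 4).

iii) Part ii) requires $p$-integral Taylor coefficients. For odd $n\ge5$, we reach this situation by degenerating the remaining hypersurfaces to explicit ones. One of the limits needs a separate $2$-adic argument (Section 5). For $n=3$ the reduction is a direct calculation (Section 6).

## 2. Full symbol of the Dirichlet-to-Neumann map

**2.1. Logarithmic coefficients.** Write $\langle\cdot\rangle$ for the mean over the unit sphere of $\mathbb R^d$, and $(a)_k=a(a+1)\cdots(a+k-1)$. For a classical pseudodifferential operator of integer order with local symbol $\sum p_m$, put
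$$R_\beta=\langle p_{-d-|\beta|}(x,\xi)\,\xi^\beta\rangle .$$
The coefficient of $\log|x-x'|$ in its kernel has Taylor series $\text{const}\cdot\sum R_\beta\,(i(x-x'))^\beta/\beta!$ (see [12]). We call the operator *log-free* if all $R_\beta$ vanish. By the description of the kernel, this property is independent of coordinates. It is preserved by adding, or composing with, a differential operator. Taking the normal derivative of (1.1) shows that (a) implies (b).

In boundary normal coordinates $(y,t)$, write $\Delta=\partial_t^2-H\partial_t-L$, with $L$ tangential. By the factorization of Lee and Uhlmann [9], the symbol $\sum_{j\ge0}\sigma_{1-j}$ of $\Lambda$ is the value at $t=0$ of the unique formal solution, with principal symbol $|\xi|_g$, of
$$\Lambda^2-\partial_t\Lambda+H\Lambda=L.\tag{2.1}$$
It is therefore defined for any hypersurface $S$, and we call $S$ *log-free* if this symbol is. We use three elementary facts.

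1. The terms of the symbol are polynomials in $\xi$ times powers of $|\xi|_g$. By parity, only exponents congruent to $d$ modulo $2$ contribute to $R_\beta$. Changing the side of $S$ changes the signs of the terms with even exponents, so the side is irrelevant.
2. The same definition applies to the conformal Laplacian of a Riemannian manifold. By conformal covariance, the property is conformally invariant.
3. The Taylor coefficients of $R_\beta$ depend polynomially on jets, and their transformation laws are polynomial identities. Hence the definition extends to formal hypersurfaces with complex coefficients.

**2.2. The leading part of the symbol.** Define $C(x)=\sum c_jx^j=1+\frac x2-\frac58x^2+\cdots\in\mathbb Z[\frac12][[x]]$ by
$$C^2-1=x(C-3xC').\tag{2.2}$$
This is the asymptotic series of the Airy quotient familiar from the theory of glancing rays.

As a chart $y$ centered at a point of $S$, use the cubic Taylor polynomial of the exponential map in a principal orthonormal frame. Put $A(\xi)=\sum\kappa_l\xi_l^2$, where the $\kappa_l$ are the principal curvatures.

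**Lemma 2.1.** *On $|\xi|=1$,*
$$\sigma_{1-j}(0,\xi)=c_jA(\xi)^j+(\text{a polynomial of degree}<2j).$$
*The coefficients are polynomials over $\mathbb Z[i,\frac12]$ in the derivatives of the coefficients of (2.1) at $y=t=0$.*

*Proof.* Expand all symbols in monomials $y^\gamma t^k\xi^\alpha\rho^N$. Here $\rho=|\xi|$ is treated as a separate variable with $\partial_{\xi_l}\rho=\xi_l/\rho$. Give such a monomial *order* $|\alpha|+N-|\gamma|-k$ and *degree* $|\alpha|+|\gamma|$.

Under composition of symbols, orders add and degrees are subadditive. On parts of top degree, the composition of $a$ and $b$ is
$$\sum_k\frac1{k!}(\rho^{-1}\partial_\rho)^ka\cdot(-i\xi\cdot\partial_y)^kb.\tag{2.3}$$

The part of $L$ of order $2-j$ has degree at most $2j$. The terms for which equality holds are $\rho^2+2tA(\xi)+r(y,\xi)$, where $r$ is the curvature term of normal coordinates. It satisfies $\xi\cdot\partial_yr=0$. The part of $H$ of order $1-j$ has degree less than $j$.

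Let $\Lambda_j$ be the part of $\Lambda$ of order $1-j$. Equation (2.1) determines it by inverting $2\rho$ plus a locally nilpotent operator that does not raise the degree. Hence $\deg\Lambda_j\le2j$.

By (2.3) and induction, the parts of degree $2j$ are polynomials in $t,A,r,\rho^{\pm1}$, and they multiply commutatively. Their sum $\lambda$ therefore solves $\lambda^2-\partial_t\lambda=\rho^2+2tA+r$. At $y=0$ the solution is $q^{1/2}C(Aq^{-3/2})$ with $q=\rho^2+2tA$. Now put $t=0$.

Finally, every operation in the recursion preserves integrality over $\mathbb Z[i,\frac12]$ of the coefficients of $y^\gamma t^k/(\gamma!\,k!)$. $\square$

**Lemma 2.2.** *For a prime $p\ge7$ put*
$$w(x)=\sum_{k\le p/6}\frac{(1/6)_k(5/6)_k}{k!}\Big(-\frac{3x}2\Big)^k\in\mathbb F_p[x].$$
*Then $w(x)$ and $w(-x)$ are coprime. In each parity class, the indices $j$ with $c_j\not\equiv0\pmod p$ form an infinite set with bounded gaps.*

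*Proof.* The polynomial $w$ has degree $\lfloor p/6\rfloor$ and satisfies $9x^2w''+(18x+6)w'+\frac54w=0$. Put $v(x)=w(-x)$. Then $2wv+3x^2(w'v-wv')$ has derivative zero and degree less than $p$, so it equals $2$. This proves coprimality.

Substitution in (2.2) gives $C\equiv1+x/2+3x^2w'/w$. Thus the even and odd parts of $C$ are rational modulo $p$, with poles at the roots of $w$. The nonzero coefficients of a non-polynomial rational series have bounded gaps. $\square$

## 3. Determining the principal curvatures

The following is a form of a standard result of differential algebra (see [15]).

**Lemma 3.1.** *Let $\mathfrak B\subset\mathbb C[[x_1,\dots,x_d]]$ be the ring generated by all derivatives of finitely many series. There are a number field with ring of integers $\mathfrak o$, an integer $N\ge1$, and a ring homomorphism $\mathfrak B\to\mathfrak o[1/N]$.*

*Proof.* Order the derivatives by their order and then lexicographically. Call a derivative $u$ *principal* if it is algebraic over the preceding ones. Differentiating its minimal equation gives an element $s_u\ne0$ such that, for $\gamma\ne0$, $s_u\partial^\gamma u$ lies in the ring generated by the derivatives preceding $\partial^\gamma u$.

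By Dickson's lemma, all principal derivatives are derivatives of finitely many of them. Let $\mathfrak B_0$ be generated by a finite initial segment containing these, together with the corresponding $1/s_u$. Then $\mathfrak B\subset\mathfrak B_0[\mathcal T]$, where $\mathcal T$ consists of the remaining non-principal derivatives and is algebraically independent over $\mathfrak B_0$. Send $\mathcal T$ to zero, and apply the Nullstellensatz to the finitely generated ring $\mathfrak B_0$. $\square$

**Proposition 3.2.** *Let $S$ be log-free and non-umbilic, with principal curvatures of constant multiplicities. Then $n$ is odd and there are exactly two principal curvatures, both of odd multiplicity.*

*Proof.* Step 1. Put $a_l=\kappa_l-\kappa_1$, numbered so that $a_2\ne0$. Lemma 2.1 remains true with $A=\sum a_l\xi_l^2$. Suppose that $j\equiv n\pmod2$ and $2|\alpha|\le j-n$. Testing $\sigma_{1-j}$ against $\xi^{2\alpha}|\xi|^{j-n-2|\alpha|}$ gives
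$$c_j\langle A^j\xi^{2\alpha}\rangle\in\sum_{|\gamma|<m}\mathfrak B\,\langle\xi^{2\gamma}\rangle,\qquad m=j+|\alpha|.\tag{3.1}$$

Here we let the center of the chart vary and take Taylor series at one point. The ring $\mathfrak B$ is generated by $i$, $\frac12$, and the derivatives of finitely many functions: the position vector, the normal, the coefficients of the chart, the $\kappa_l$, and the inverses of their nonzero differences.

Apply Lemma 3.1 and fix a valuation $v$ above a large prime $p$, with $v(p)=1$. We may now assume that all coefficients in (3.1) are integral, and that distinct $a_l$ are distinct in the residue field.

Put $\varepsilon=1$ for odd $d$ and $\varepsilon=2$ for even $d$, and let $h=(d-\varepsilon)/2$.

Step 2. Over the residue field put $R=\prod(1-a_lx)$, $\Phi=R^{-1/2}=\sum\phi_kx^k$, and $J=\lfloor\varepsilon p/3\rfloor$.

Suppose that $\phi_{J+1}=\dots=\phi_{J+d}=0$. Then the truncation $\Phi_0$ of $\Phi$ at degree $J$ also satisfies $2R\Phi_0'+R'\Phi_0=0$. At a root of $R$ of multiplicity $\mu$, the order of $\Phi_0$ is congruent to $-\mu/2$ modulo $p$. It is therefore at least $(p-d)/2$, and at least $p-d$ when $\mu$ is even. Since $\deg\Phi_0\le\varepsilon p/3$, we must have $\varepsilon=2$, and $R$ has exactly one root, of odd multiplicity. This is the assertion of the proposition.

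It remains to derive a contradiction when $\phi_{j_1}\ne0$ for some $J<j_1\le J+d$.

Step 3. Let $Q=p^{e-1}$, with $e$ large. By Lemma 2.2 there is $j=j_1Q+j_0\equiv n\pmod2$ with $0\le j_0<Q/2$ and $v(c_j)=0$. The number $r=\varepsilon p-2j_1-d+1$ is odd and lies between $0$ and $p$. Take
$$\alpha_1=\frac{rQ+1}2,\qquad\alpha_2=\frac{Q-1}2-j_0,\qquad\alpha_l=\frac{Q-1}2\quad(l\ge3).$$
Then $2m+d-2=\varepsilon p^e$. The condition $2|\alpha|\le j-n$ becomes $3j\ge\varepsilon p^e+3$, which holds.

The moment formula $\langle\xi^{2\gamma}\rangle=\prod(1/2)_{\gamma_l}/(d/2)_{|\gamma|}$ gives
$$\langle A^j\xi^{2\alpha}\rangle=\frac{j!\prod(1/2)_{\alpha_l}}{(d/2)_m}\cdot[x^j]\prod(1-a_lx)^{-1/2-\alpha_l}.\tag{3.2}$$
Since $a_1=0$, the last product reduces to $(1-a_2x)^{j_0}\Phi^Q$. Its coefficient of $x^j$ is $(-a_2)^{j_0}\phi_{j_1}^Q\ne0$.

We count the factors divisible by $p^k$ in the fraction in (3.2). For $1\le k<e$ and $b=Q/p^k$, the numerator has
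$$j_1b+\frac{rb+1}2+(d-1)\frac{b-1}2$$
such factors; the contributions of $j_0$ cancel. The denominator has $(\varepsilon pb+2-\varepsilon)/2$. The difference is $-h$. For $k=e$ the two counts are $0$ and $1$, and for $k>e$ both are zero. Hence the left side of (3.1) has valuation $-(e-1)h-1$.

Now let $|\gamma|<m$. The number of factors divisible by $p^k$ in the numerator of $\langle\xi^{2\gamma}\rangle$ is at least $(2|\gamma|+d)/(2p^k)-d/2$. In the denominator it is at most $(2|\gamma|+d-2)/(2p^k)+(2-\varepsilon)/2$, and it is zero for $k\ge e$. The difference is an integer greater than $-h-1$. Thus $v\langle\xi^{2\gamma}\rangle\ge-(e-1)h$, contradicting (3.1). $\square$

## 4. Explicit expression of the symbol in characteristic $p$

Consider a formal surface $x_3=\eta(z,\bar z)=\sum_{a+b\ge2}\eta_{ab}z^a\bar z^b$. After multiplying $x_3$ by $2i$, Laplace's equation reads $\partial_3^2u=\partial_z\partial_{\bar z}u$. The operator $B:u|_S\mapsto\partial_3u|_S$ differs from an invertible multiple of $\Lambda$ by a vector field. Since $\partial_3$ preserves harmonic functions,
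$$\mathcal P(B)=0,\qquad\mathcal P(\lambda)=\lambda^2-(\partial_z-\lambda\eta_z)(\partial_{\bar z}-\lambda\eta_{\bar z}),\tag{4.1}$$
where $B$ is substituted for $\lambda$ on the right.

Let $X=s^2$ and $Y=t^2$ be the symbols of $\partial_z$ and $\partial_{\bar z}$, and put $T=st$. Expand symbols in monomials $z^a\bar z^bs^it^j$, of order $(i+j)/2-a-b$. Over any ring containing $\frac12$ and the $\eta_{ab}$, equation (4.1) has a unique solution $B=T+\text{lower order}$. Replacing $t$ by $-t$ gives the solution $B'$ for the other side. In characteristic zero, the identity
$$\mathcal P(\lambda)e^{\lambda\eta}=e^{\lambda\eta}(\lambda^2-T^2)\tag{4.2}$$
gives the expansion of Craig and Sulem [4],
$$B=ETE^{-1},\qquad E=\sum_k\eta^kT^k/k!.\tag{4.3}$$

Call a monomial *forbidden* if both $X$ and $Y$ have negative exponents. The mean over the circle of a Laurent polynomial of degree $-2$ is a nonzero multiple of its coefficient of $X^{-1}Y^{-1}$. Hence, for a differential operator $W$, the operator $\Lambda W$ is log-free exactly when $(B+B')W$ has no forbidden monomial.

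The *top form* of a polynomial means its homogeneous part of highest degree.

**Lemma 4.1.** *Let $\Bbbk$ be a field and let $R=F/\Pi\in\Bbbk(X,Y)$ be in lowest terms, where $\Pi$ has top form $X^aY^b$. Suppose that the expansion of $R$ in homogeneous Laurent polynomials of decreasing degree has no forbidden monomial. Then $\Pi$ is a product of two polynomials with top forms $X^a$ and $Y^b$.*

*Proof.* Put $Z=X+Y$ and $X=uZ$. As a polynomial in $X$ over $\Bbbk[Z]$, $\Pi$ has leading coefficient $\pm1$. By Hensel's lemma, $\Pi=\Pi_+\Pi_-$ over $\Bbbk((1/Z))$, where $\Pi_+$ is monic of degree $a$, and $Z^{-a}\Pi_+\equiv u^a$, $Z^{-b}\Pi_-\equiv(1-u)^b$ modulo $1/Z$. Write
$$R=\frac{F_+}{\Pi_+}+\frac{F_-}{\Pi_-},\qquad\frac{F_+}{\Pi_+}=\sum_{i\ge0}m_i(Z)X^{-i-1}.$$

The coefficient of $X^{-1}Y^{-1}$ in a series equals the coefficient of $Z^{-2}$ in its residue at $u=0$. Applying this to all $X^iZ^lR$ shows that $m_i\in\Bbbk[Z]$.

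The polynomial $\Pi_+$ gives the minimal linear recurrence of $(m_i)$. Its coefficients therefore lie in $\Bbbk(Z)$. By Gauss's lemma, $\Pi_+$ and $\Pi_-$ are polynomials. $\square$

**Proposition 4.2.** *Let $\Bbbk=\overline{\mathbb F}_p$, with $p\equiv1\pmod6$. Let $\eta\in\Bbbk[[z,\bar z]]$ be as above, with $\eta_{20}\eta_{02}\ne0$. Let $W$ be a differential operator over $\Bbbk[[z,\bar z]]$ whose principal symbol at $0$ is divisible by neither $X$ nor $Y$. Then $(B+B')W$ has a forbidden monomial.*

*Proof.* Step 1. Let symbols act on $O=\Bbbk[z,\bar z]/(z^p,\bar z^p)$, with scalars extended to Laurent series in $s,t$ of decreasing degree. Functions act by multiplication, and $s,t$ act by
$$\sigma=s(1+\partial_z/s^2)^{1/2},\qquad\tau=t(1+\partial_{\bar z}/t^2)^{1/2}.$$
This is a representation: the relations $[f,z]=\partial_Xf$ and $[f,\bar z]=\partial_Yf$ are preserved, because $p$-th derivatives vanish. Matrix entries are linear combinations of $X,Y$-derivatives of Taylor coefficients of the symbol. So the absence of forbidden monomials passes to the entries. From now on $B,B',W$ and $T=\sigma\tau$ denote matrices.

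The maximal ideal $\mathfrak m$ of $O$ satisfies $\mathfrak m^{2p-1}=0$, and $\eta\in\mathfrak m^2$. Hence (4.2) holds with the exponential truncated to $k<p$. Define $E$ by the same truncation. Then $ETE^{-1}$ solves (4.1) and equals $T$ plus terms of lower order.

The part $Z$ of highest order in the difference of two such solutions satisfies the Sylvester equation $TZ+ZT=0$. As $T-st$ is nilpotent, $Z=0$. Thus $B=ETE^{-1}$.

Step 2. The Laurent polynomial $U=\det E$ equals $1$ plus terms of negative degree in $s,t$. Identify the algebra generated by $\partial_z,\partial_{\bar z}$ with the dual of $O$, by sending $f$ to the functional $v\mapsto(fv)(0)$. It has the basis $\sigma^{2a}\tau^{2b}$, $0\le a,b<p$.

By Leibniz's rule, the transpose of $E$ maps each basis element into $\Bbbk[\sigma^2,\tau^2,\sigma\tau]$. Since $\sigma^p=s^p$ and $\tau^p=t^p$, the coefficient of $\sigma^{2a}\tau^{2b}$ in the image is a combination of monomials $s^{pi}t^{pj}$, with $i\equiv j\pmod2$ and $i,j\ge-1$. Moreover, $i=-1$ requires $a>p/2$, and $j=-1$ requires $b>p/2$. The total degree is negative only if $i=j=-1$.

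Put $N=p^2(p-1)/2$. It follows that $V=(st)^NU$ is a polynomial with top form $(st)^N$, and
$$\operatorname{ord}_0V\ge2N-2p\Big(\frac{p-1}2\Big)^2>N.\tag{4.4}$$

Step 3. Give $s,t,z,\bar z$ the weights $1,3,-2,-6$. The part of $E$ of highest weight is $\sum(\eta_{20}z^2)^kT^k/k!$. It commutes with $\tau$, and $\tau-t$ is nilpotent. Its determinant is therefore $(\det E_1)^p$, where $E_1=\sum(cz^2)^k\sigma^k/k!$ acts on $\Bbbk[z]/(z^p)$ and $c=\eta_{20}t$.

Write $\sigma=s+\epsilon$, so that $\partial_z=2s\epsilon+\epsilon^2$. By Taylor's formula, $\det E_1=D(c)/D(0)$, where $D(c)$ is the determinant of the coefficients of $z^a\epsilon^b$, $0\le a,b<p$, in
$$\exp\big(z(2s\epsilon+\epsilon^2)+cz^2(s+\epsilon)\big)=e^{\varphi(\epsilon+cz)}\,e^{-\varphi(\epsilon)}\,e^{-c^2z^3/3},\qquad\varphi(y)=\frac{sy^2+y^3/3}c .$$
The last two factors act by unitriangular matrices. Since $(\epsilon+cz)^p=0$, the matrix of the first factor is anti-triangular. Therefore $D(c)=\pm g^p$, where
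$$g=c^{\frac{p-1}2}[y^{p-1}]e^{\varphi(y)}=\sum_l\frac{s^{\frac{p-1}2-3l}c^l}{(\frac{p-1}2-3l)!\,(2l)!\,9^l}=\frac{s^{\frac{p-1}2}}{(\frac{p-1}2)!}\,w\Big(\frac c{2s^3}\Big).$$
Thus the part of $V$ of highest weight is
$$t^Ns^Nw\big(\eta_{20}t/(2s^3)\big)^{p^2}.\tag{4.5}$$
As $\deg w=(p-1)/6$, it contains the monomial $t^{4N/3}$, and so it is not divisible by $s$.

Step 4. Assume that $(B+B')W$ has no forbidden monomial. Let $\pi$ be an irreducible factor of $V$, with top form $s^at^b$. Its highest weight is at least $a+3b$. These numbers add up to $4N$ over all factors, so equality holds for each.

Suppose that $a,b>0$. The part of $\pi$ of highest weight contains $s^at^b$ and divides (4.5), so it is not a monomial. By the coprimality in Lemma 2.2, $\pi$ does not divide $V(s,-t)$. Hence $B'$ has no pole along $\pi$.

The top form of $\det W$ is a power of the principal symbol of $W$ at $0$, so $\pi\nmid\det W$. By Lemma 4.1, no entry of $(B+B')W$ has a pole along $\pi$. Therefore $B$ has none either.

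At a general point of $\{\pi=0\}$ choose $v\ne0$ with $Ev=0$. Then $ET^kv=B^kEv=0$ for all $k$. This gives $v=\sum_k(-\eta)^kET^kv/k!=0$, a contradiction.

Consequently $V=V_+V_-$, with top forms $s^N$ and $t^N$. The part of $V_-$ of highest weight is $t^N$. By (4.5), $V_+$ contains $t^{N/3}$. By symmetry, $V_-$ contains $s^{N/3}$. Hence $\operatorname{ord}_0V\le2N/3$, contradicting (4.4). $\square$

## 5. Hypersurfaces with two principal curvatures

In this section $n$ is odd.

**5.1. Cyclides and spirals.** A *cyclide of Dupin* is a hypersurface with two distinct principal curvatures, each constant along its curvature leaves. Locally, it is conformally equivalent to a hypersurface with constant principal curvatures $a\ne b$ in a space form of curvature $c=-ab$: a product of spheres, a cylinder, or a product of a sphere and a hyperbolic space (see [3], [11]).

**Lemma 5.1.** *A cyclide of Dupin with odd multiplicities $k,l$ is not log-free.*

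*Proof.* The metric of the space form is $dt^2+f_1^2g_1+f_2^2g_2$. Here $f_i''=-cf_i$, $f_1=1-at+\cdots$, $f_2=1-bt+\cdots$, and $g_1,g_2$ have constant curvatures $K_1=a^2+c$, $K_2=b^2+c$. Put
$$\mu^2=-\Delta_{g_1}+\tfrac14(k-1)^2K_1,\qquad\nu^2=-\Delta_{g_2}+\tfrac14(l-1)^2K_2.$$
After conjugation by $f_1^{k/2}f_2^{l/2}$, the conformal Laplacian becomes
$$\partial_t^2-\frac{\mu^2-K_1/4}{f_1^2}-\frac{\nu^2-K_2/4}{f_2^2}+\frac c4 .$$
So, up to an additive constant, $\Lambda$ is a series $F$ in $\mu^2,\nu^2,(\mu^2+\nu^2)^{\pm1/2}$ which does not depend on $k,l$.

Put
$$W=\prod_{j=0}^{(k-3)/2}(\mu^2-j^2K_1)\prod_{j=0}^{(l-3)/2}(\nu^2-j^2K_2).$$
For any series $F_1$ of this kind, its coefficient $R_0$ is a fixed positive multiple of the mean over the unit circle of the part of $F_1W$ of degree $-2$. Indeed, when $K_1,K_2>0$, the joint eigenvalues of $(\mu,\nu)$ lie on a lattice with multiplicities proportional to $W$. The coefficient $R_0$ is proportional to the residue at $\zeta=0$ of $\operatorname{tr}F_1(\mu^2+\nu^2)^{-\zeta}$ [16], which gives the formula. Both sides are polynomial in $K_1,K_2$, so it holds in general.

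Suppose that the cyclide is log-free, and apply the formula to $F_1=F\mu^{2i}\nu^{2j}$. For the cyclide with $k=l=1$ and the same $a,b$, the variables $\mu,\nu$ are Fourier variables. We conclude that $\Lambda W$ is log-free on that surface.

In Euclidean graph coordinates the surface, the conformal factor, and the coefficients of $W$ are algebraic. By Eisenstein's theorem their Taylor coefficients lie in a finitely generated ring. The surface is not umbilic, and the principal symbol of $W$ is a product of real linear forms. Reduction modulo a large prime $p\equiv1\pmod6$ contradicts Proposition 4.2. $\square$

**Lemma 5.2.** *For $\kappa_0\in\mathbb C\setminus\{0\}$, the cylinder in $\mathbb C^n$ over the formal plane curve of curvature $\kappa_0/(1-s)$ is not log-free.*

*Proof.* Suppose that it is, and put $m=i\kappa_0$. The symbol depends on $s$, its dual variable $\xi$, and the squared length $\nu^2$ of the remaining Fourier variables. It does not depend on $n$.

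Step 1. Let $m\ne\pm1$. In polar coordinates, the hypothesis says that $\Lambda\partial_2^{\,n-3}$ is log-free on the corresponding cylinder $x_3=\eta(x_1)$ in $\mathbb C^3$. The curve is
$$x_1\pm i\eta=\frac{1-(1-s)^{1\mp m}}{1\mp m}.$$
The log-free conditions are polynomial in $m$ over $\mathbb Q(i)$, so a transcendental $m$ may be replaced by $2$. Choose a large prime $p$ that splits completely in $\mathbb Q(i,\sqrt{-3},m)$. Then $\eta\in\mathbb Z_p[[x_1]]$ and $\eta''(0)$ is a unit. This contradicts Proposition 4.2.

Step 2. Let $m=\pm1$. Rescale so that $\kappa=\pm2i/(1-2s)$, and put $f=1-t\kappa$. By (2.1), $Z=f^{1/2}\Lambda f^{-1/2}+\kappa/(2f)$ satisfies
$$Z^2-Z_t=M,\qquad M=\nu^2-\Big(f^{-1}\partial_s-\frac{f_s}{2f^2}\Big)^2-\Big(\frac\kappa{2f}\Big)^2 .$$
Let $q=\nu^2+\xi^2/f^2$. Write $Z=Z_0+Z_1$, where $Z_0$ contains the integer powers of $q$ and $Z_1$ the half-integer powers. Then
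$$Q:=Z_1^2=M+\partial_tZ_0-Z_0^2,\qquad\partial_tZ_1=Z_0Z_1+Z_1Z_0 .$$
Hence $Q_tQ^{-1}=(1+\operatorname{Ad}Z_1)^2Z_0$. Since $(\operatorname{Ad}Z_1)^2=1+4\mathcal K$, where $\mathcal K=\frac14[Q,\cdot\,]Q^{-1}$, we obtain
$$Z_0=\Big(\frac{1+\sqrt{1+4\mathcal K}}2\Big)^{-2}\big(\tfrac14Q_tQ^{-1}\big).\tag{5.1}$$
The operator $\mathcal K$ lowers the order, and the series in (5.1) has integer coefficients.

Let $\mathcal A$ be the algebra of symbols with homogeneous terms in $\mathbb Z[i][[2s,2t]][\xi,\nu^2,q^{-1}]$. Let $D$ be $\partial_t$ or an inner derivation of $\mathcal A$. Then $D\mathcal A\subset2\mathcal A$, and consequently $D(a^2)=2aDa-[a,Da]\in4\mathcal A$.

Thus the right side of (5.1), regarded as a function of $Z_0$, preserves the elements of $\mathcal A$ of order at most $0$. It also lowers the order of differences. By iteration, $Z_0\in\mathcal A$.

For odd $j\ge3$, Lemma 2.1 now shows that the even part of $\sigma_{1-j}$ on the unit sphere, at $s=0$, is
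$$\sum_{a\le j}b_a\xi^{2a},\qquad b_a\in\mathbb Z[i],\quad b_j=(\pm2i)^jc_j .$$
Since $d$ is even, the $2$-adic valuation of $\langle\xi^{2a}\rangle=(1/2)_a/(d/2)_a$ strictly decreases with $a$. Hence $\langle\sigma_{1-j}\rangle\ne0$ whenever the integer $2^jc_j$ is odd.

It remains to show that this happens for infinitely many odd $j$. Let $u$ and $v$ be the odd and even parts of $C(2x)$, and let $\vartheta=x\partial_x$. By (2.2),
$$v^2=1-u^2+2x(1-3\vartheta)u,\qquad uv^2=x(1-\tfrac32\vartheta)v^2 .$$
The first equation gives $v^2\equiv1-u^2\pmod4$. The second then gives $u+u^3\equiv x\pmod2$, which has no polynomial solution. $\square$

**5.2. Channel hypersurfaces.** Formula (4.3) holds in every dimension with $T=|D|$. Its linear term is $\eta T^2-T\eta T$. At a point where $\nabla\eta=0$, this gives
$$R_0=C_n\Delta^{(n+1)/2}\eta+\text{nonlinear terms},\qquad C_n\ne0.\tag{5.2}$$
Indeed, for $\eta=e^{ik\cdot x}$ one averages the Taylor term of degree $n+1$ of $k\mapsto|\xi+k|$. The result is nonzero because $\Delta^{(n+1)/2}|\xi|\ne0$ when $d$ is even. By scaling, every monomial $\prod\partial^{\gamma_i}\eta$ in (5.2) has $\sum(|\gamma_i|-1)=n$.

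The next lemma is an application of the argument of Bott's vanishing theorem [1].

**Lemma 5.3.** *Let $\mathbb C^*$ act on $\mathbb C^M$ with positive weights $w_i$ and generator $\mathcal E$. Let $\delta$ be a homogeneous polynomial vector field preserving a homogeneous ideal whose zero set $\mathcal Z$ has positive dimension. Then $\delta$ is a multiple of $\mathcal E$ at some nonzero point of $\mathcal Z$.*

*Proof.* In characteristic zero, derivations preserve minimal primes. So we may assume that $\mathcal Z$ is irreducible, of dimension $N+1$, and that $\delta$ is tangent to it. Suppose that $\delta$ and $\mathcal E$ are independent on $\mathcal Z\setminus\{0\}$. Then $N\ge1$.

Using an invariant Hermitian metric on $\mathbb C^M\setminus\{0\}$, construct a smooth invariant $(1,0)$-form $\omega$ near $\mathcal Z\setminus\{0\}$ with $\omega(\mathcal E)=1$ and $\omega(\delta)=0$. The form $d\omega$ is basic. On the smooth part of $\mathcal Z$ we therefore have $(d\omega)^N=(\bar\partial\omega)^N$. This vanishes, because $\bar\partial\omega$ is annihilated by both $\mathcal E$ and $\delta$.

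Pull back by $(y_i)\mapsto(y_i^{w_i})$ and projectivize. On the resulting $N$-dimensional projective variety, $d\omega$ differs from $\bar\partial\partial\log|y|^2$ by an exact form. By Stokes' theorem the variety has degree zero, which is impossible. $\square$

Write $M^k(c)$ for a space form of dimension $k$ and curvature $c$.

**Lemma 5.4.** *If $\gamma\subset M^2(c)$ has nonvanishing curvature $\kappa$, then $\gamma\times M^{n-2}(-c)$ is not log-free in $M^2(c)\times M^{n-2}(-c)$.*

*Proof.* The ambient product is conformally flat. If $\kappa$ is constant, Lemma 5.1 applies. Suppose that $\kappa$ is not constant and that the hypersurface is log-free.

The $R_\beta$ are homogeneous polynomials in $c$ and $\kappa_j=\kappa^{(j)}$, with weights $2$ and $j+1$. Let $\delta c=0$ and $\delta\kappa_j=\kappa_{j+1}$. By (5.2), the equation $R_0=0$ expresses $\kappa_{n-1}$ as a polynomial in $c,\kappa_0,\dots,\kappa_{n-2}$. Thus $\delta$ is a polynomial vector field in these variables. It preserves the ideal generated by all $\delta^jR_\beta$. Let $\mathcal Z$ be the zero set of this ideal.

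The jets of $\gamma$ lie in $\mathcal Z$. If $c\ne0$, they lie on infinitely many $\mathbb C^*$-orbits, so $\dim\mathcal Z\ge2$. In all cases, $\mathcal Z\cap\{c=0\}$ has positive dimension.

By Lemma 5.3, this set has a nonzero point with $\kappa_{j+1}=\lambda(j+1)\kappa_j$ for all $j$. The point represents a log-free formal cylinder with curvature $\kappa_0/(1-\lambda s)$, where $\kappa_0\ne0$. After rescaling, this contradicts Lemma 5.1 if $\lambda=0$, and Lemma 5.2 otherwise. $\square$

**Proposition 5.5.** *For odd $n\ge5$, a hypersurface with two principal curvatures of odd multiplicities is not log-free.*

*Proof.* By the Codazzi equations, a multiple principal curvature is constant along its leaves. In view of Lemma 5.1, we may assume that the multiplicities are $1$ and $n-2$. Then $S$ is the envelope of a one-parameter family of spheres.

Represent the spheres by a curve $\Gamma(s)$ of unit vectors in Minkowski space $\mathbb R^{n+1,1}$, with unit spacelike velocity. Represent points by the standard null vectors $\hat x$, and put $F(x,s)=\hat x\cdot\Gamma(s)$. On $S$ we have $F=F_s=0$ and $F_{ss}\ne0$. Wherever $F=F_s=0$, the vectors $\nabla F$ and $\nabla F_s$ are orthonormal. The space $\mathcal V=\operatorname{span}(\Gamma,\Gamma',\Gamma'')$ has dimension three.

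Step 1. Suppose that $\Gamma'''\in\mathcal V$ identically, so that $\mathcal V$ is constant. According as $\mathcal V$ is Lorentzian, degenerate or definite, $S$ is Möbius equivalent to a hypersurface of revolution, a cylinder over a plane curve, or the product of a cone in $\mathbb R^3$ with $\mathbb R^{n-3}$. Conformally, these are the hypersurfaces of Lemma 5.4 with $c=-1,0,1$.

Step 2. Suppose that $\Gamma'''\notin\mathcal V$ at $s_0$, and that $S$ is log-free. The quadratic form on $\mathcal V^\perp$ has rank at least $n-2\ge3$, so its complex null vectors span it. After a Möbius transformation there is therefore a point $x^*\in\mathbb C^n$ with
$$F=F_s=F_{ss}=0,\qquad F_{sss}\ne0\qquad\text{at }(x^*,s_0).$$
Choose the vertical direction so that $F_{x_n}\ne0$ at $x^*$ and at a real point of the leaf $s=s_0$ of $S$.

Write the spheres as $x_n=f(x',s)$ and the envelope as $x_n=\eta(x')$. Then $\eta_i=f_i$, and the higher derivatives are obtained by applying $\partial_i-(f_{is}/f_{ss})\partial_s$. They are rational functions on the irreducible complex quadric $\{F=F_s=0,\ s=s_0\}$. So is $(1+|\nabla\eta|^2)^{-1/2}=\pm F_{x_n}$. Hence the equation $R_0=0$ holds identically on this quadric.

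Let the point tend to $x^*$, so that $\epsilon=f_{ss}\to0$. By induction, for $k\ge2$,
$$\eta_{i_1\dots i_k}=-(2k-5)!!\,f_{sss}^{k-2}f_{i_1s}\cdots f_{i_ks}\,\epsilon^{3-2k}+O(\epsilon^{4-2k}).$$
A monomial of $R_0$ with $r$ factors of order at least two is therefore $O(\epsilon^{r-2n})$. By (5.2) and rotation invariance, the linear term is asymptotic to a nonzero multiple of $(g^{ij}f_{is}f_{js})^{(n+1)/2}\epsilon^{1-2n}$, where $g$ is the induced metric. Since $g^{ij}f_{is}f_{js}=F_{x_n}^{-2}\ne0$, this term dominates all the others. This contradicts $R_0=0$. $\square$

## 6. Surfaces in $\mathbb R^3$ and proof of the main theorem

**Proposition 6.1.** *A surface in $\mathbb R^3$ without umbilics is not log-free.*

*Proof.* Suppose that it is. At each point, a Möbius transformation puts the surface in the normal form (cf. [2])
$$\eta=2\operatorname{Re}\big(z^2+\theta z^3+\beta z^4+\gamma z^3\bar z\big)+\eta_{22}z^2\bar z^2+O(|z|^5).$$
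Locally, the coefficients are smooth functions on the surface.

Step 1. Modulo differential operators, the linear and cubic terms of (4.3) are
$$-T\eta T-T\eta T\eta T\eta T+\tfrac12T\eta^2T^2\eta T-\tfrac16T\eta^3T^3,\tag{6.1}$$
together with compositions of $T\eta T$ and differential operators quadratic in $\eta$. The factor $2i$ of Section 4 only rescales the terms of different odd degrees by real ratios.

Put $e_v=z^{v-1/2}/\Gamma(v+\frac12)$. Then $X^{1/2}e_v=e_{v-1/2}$ and $z^ae_v=(v+\frac12)_ae_{v+a}$. Define $\bar e_v$ similarly. The part of $B$ of integer bidegree $(k,l)$ sends $e_v\bar e_{v'}$ to $\pi(v,v')e_{v+k}\bar e_{v'+l}$, for a polynomial $\pi$. The absence of forbidden monomials gives
$$\pi(\tfrac12-i,\tfrac12-j)=0,\qquad1\le i\le k,\quad1\le j\le l.$$

For a monomial $z^a\bar z^b$, the word $T\eta T$ contributes $(v)_a(v')_b$. For three monomials with $z$-exponents $a_1,a_2,a_3$, read from the right and with sum $a$, the three cubic words in (6.1) contribute respectively
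$$(v)_{a_1}(v+a_1-\tfrac12)_{a_2}(v+a_1+a_2-1)_{a_3},\qquad(v)_{a-1}(v+a_1-1),\qquad(v)_{a-1}(v-1).$$
Each is multiplied by the corresponding expression in $v'$ and the $\bar z$-exponents.

Bidegree $(1,1)$ gives $\eta_{22}=0$. The compositions omitted from (6.1) then contribute nothing to the conditions in bidegrees $(2,2)$ and $(3,1)$.

In bidegree $(2,2)$, add the four conditions. The linear term cancels, and there is no quintic term. The only remaining monomials are $\eta_{20}^2\eta_{04}$ and its conjugate, each with coefficient $-\frac38+\frac9{64}\ne0$. Hence
$$\operatorname{Re}\beta=0.\tag{6.2}$$

In bidegree $(3,1)$, take $3\pi(-\frac12,-\frac12)+5\pi(-\frac32,-\frac12)$. The linear term cancels. The last two words of (6.1) cancel after summation over the orderings. The nonzero contributions of $T\eta T\eta T\eta T$ are as follows.

| Monomial | Orderings | Contributions times $32$ |
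|---|---|---|
| $\eta_{20}^2\eta_{13}$ | $(20,20,13)$ | $-45$ |
| $\eta_{20}\eta_{02}\eta_{31}$ | $(20,31,02),\ (02,20,31),\ (31,20,02)$ | $-36,\ 15,\ -12$ |
| $\eta_{20}\eta_{30}\eta_{03}$ | $(03,20,30),\ (20,30,03),\ (30,20,03)$ | $45,\ -54,\ -36$ |

The only quintic monomial is $\eta_{20}^3\eta_{02}^2=1$. With $r=|\theta|^2$, we find that $45\bar\gamma+33\gamma+45r$ is a real constant. Thus $\gamma$ is real and
$$\gamma=\text{const}-\tfrac{15}{26}\,r.\tag{6.3}$$

Step 2. When the base point moves, the normal form changes by an infinitesimal Möbius transformation. Let $D$ be the complex vector field on the surface for which the translation part is $\partial_z$. Preservation of the normalization determines the other parts:
$$\begin{aligned}D\eta={}&\eta_z-2(z+2\eta\eta_{\bar z})-\tfrac94\theta\big(z\eta_z-\tfrac12\eta\big)-\tfrac34\theta\big(\bar z\eta_{\bar z}-\tfrac12\eta\big)\\&+(8-3\gamma)(\bar z\eta-\bar z^2\eta_{\bar z}+\eta^2\eta_z).\end{aligned}$$
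The coefficient of $z^2\bar z^2$ gives $\eta_{32}=4\bar\theta$, and hence $\eta_{23}=4\theta$. The coefficients of $z^3$, $\bar z^3$ and $z\bar z^3$ give
$$D\theta=4\beta-\tfrac{21}4\theta^2,\qquad D\bar\theta=4\gamma-16-\tfrac34r,\qquad D\gamma=\theta(8-3\gamma).\tag{6.4}$$

Suppose that $\theta\ne0$ on an open set. Differentiating (6.3) yields
$$4\beta\,\bar\theta/\theta=6r+\tfrac65\gamma+\tfrac{32}{15}.\tag{6.5}$$
If $\beta\equiv0$, then (6.3) and (6.5) make $r$ constant. Where $\beta\ne0$, equations (6.2) and (6.5) give $\theta/\bar\theta=\pm i$, so that $Dr=2\theta D\bar\theta$. By (6.3) and (6.4), $\frac{14}5\gamma-\frac32r$ is then constant, and again $r$ is constant.

So $r$ is constant on some open set. There $\gamma=8/3$ by (6.4), and $\beta\ne0$ by (6.5). Thus $\theta/\bar\theta=\pm i$, and $\theta$ is locally constant. But (6.4) gives $D\bar\theta<0$, a contradiction.

Hence $\theta\equiv0$. This means that each principal curvature is constant along its own curvature lines. The surface is a cyclide of Dupin, contradicting Lemma 5.1. $\square$

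*Proof of Theorem 1.1.* We saw in Section 2.1 that (a) implies (b).

Assume (b). The multiplicities of the principal curvatures are locally constant on a dense open subset of $S$. By Propositions 3.2, 5.5 and 6.1, every point of that subset is umbilic. So $S$ is totally umbilic, and (c) follows.

Assume (c). The singularity of the Poisson kernel is determined locally. Near $(\zeta,\zeta)$, the kernel $K$ therefore differs by a smooth function from the Poisson kernel of a ball, the exterior of a ball, or a half-space. None of these has a logarithmic term, which gives (a). $\square$

Corollary 1.2 follows by taking $S=\partial\Omega$.

**Remark 6.2.** If the boundary is not assumed connected, the bounded smooth domains without logarithmic term are exactly the balls with finitely many disjoint closed balls removed from the interior. The harmonic Bergman kernel has its own logarithmic term [5, Theorem 2], about which we make no claim.
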